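\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\free}{\mathbb F_n}
\newcommand{\CVclo}{\overline{\mathrm{CV}}_n}
\newcommand{\cvclo}{\overline{\mathrm{cv}}_n}
\newcommand{\mk}{\mathfrak m}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The Thurston boundary is not a Martin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
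\maketitle

\begin{abstract}
For a surface of complexity at least three, we show that no irreducible random walk on the mapping class group has the Thurston boundary as its Martin boundary. The same holds for invariant Brownian motions on Teichm\"uller space, and for $\Out(\free)$ and the boundary of Outer space when $n\ge4$. For finitely supported walks on the mapping class group, we also show that there is no continuous equivariant map from the Martin boundary to the Thurston boundary.
\end{abstract}

\section{Introduction}

When $S$ is a once-punctured torus, geometry and potential theory produce the same boundary. The Thurston boundary $\PML(S)$ is the circle at infinity of the hyperbolic plane, and this circle is the Martin boundary of Brownian motion. Ballmann and Ledrappier \cite{BL} showed that it is also the Martin boundary of an infinitely supported random walk on the modular group. For a finitely supported walk the Martin boundary is a Cantor set \cite{Anc}, which maps equivariantly onto the circle \cite{Flo}. This last fact is an instance of a theorem of Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY}: the Martin boundary of a finitely supported walk on a relatively hyperbolic group covers the Bowditch boundary.

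In higher complexity, the measurable part of this picture survives. Kaimanovich and Masur \cite{KM} proved that a random walk on the mapping class group $\Mod(S)$ converges almost surely in the Thurston compactification, and that under a moment condition $\PML(S)$ is its Poisson boundary. Recently, Eskin and Rafi \cite{ER} constructed infinitely supported walks whose hitting measures lie in the Thurston measure class.

Identifying the Martin boundary is a harder problem, since it requires control of the Green function in every direction, and the answer can depend on the walk \cite{Gou}. For finitely supported walks, Cordes, Dussaule and Gekhtman \cite{CDG} proved that the Morse boundary of $\Mod(S)$ injects continuously into the Martin boundary; see \cite[Section 2.2]{CDG} for a discussion of the problem. Liu and Yang \cite{LY} obtained results of this kind for generic rays in groups acting geometrically with contracting elements. These theorems describe parts of the Martin boundary. They leave open whether $\PML(S)$ is the Martin boundary of some walk, and whether it is a quotient of the Martin boundary of a finitely supported one. We answer both questions in the negative.

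Let $S$ be an orientable surface of genus $g$ with $p$ punctures. Its \emph{complexity} is $3g-3+p$. A probability measure on a group is \emph{admissible} if its support generates the group as a semigroup.

\begin{thm}\label{thm:A}
Suppose $S$ has complexity at least $3$. There is no admissible measure on $\Mod(S)$ whose Martin boundary is equivariantly homeomorphic to $\PML(S)$. There is also no $\Mod(S)$-invariant Riemannian metric on Teichm\"uller space whose Martin boundary is equivariantly homeomorphic to $\PML(S)$.
\end{thm}

\begin{thm}\label{thm:B}
Suppose $S$ has complexity at least $3$, and let $\mu$ be a finitely supported admissible measure on $\Mod(S)$. Then there is no continuous equivariant map from the Martin boundary of $\mu$ to $\PML(S)$.
\end{thm}

Theorem \ref{thm:A} has no hypothesis on moments, entropy or symmetry. In neither theorem is the map assumed to extend an orbit map. Both apply to all closed surfaces of genus at least $2$, and both fail for the once-punctured torus. We do not decide the two surfaces of complexity $2$.

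Horbez \cite{Hor} described the Poisson boundary of $\Out(\free)$ in terms of trees in the boundary of Outer space. Our method shows that this description has no topological counterpart in compactified Outer space $\CVclo$.

\begin{thm}\label{thm:C}
Let $n\ge4$. The Martin boundary of an admissible measure on $\Out(\free)$ is not equivariantly homeomorphic to any closed invariant subset of $\CVclo$.
\end{thm}

The proofs use mapping classes with disjoint supports. Cut $S$ along a separating curve into two subsurfaces $Y$ and $Y'$, and let $\phi$ be pseudo-Anosov on $Y$. If $\psi_1,\psi_2$ are supported in $Y'$ and $r$ is large, then long positive words in
\[
a=\phi^r\psi_1,\qquad b=\phi^r\psi_2
\]
all push an open subset of $\PML(S)$ towards the attracting lamination of $\phi$. The Thurston boundary records only the side that is stretched faster. If it were a Martin boundary, the Green function would therefore have about the same size at exponentially many points of one coset of the commutator subgroup of $\langle a,b\rangle$. We show that the walk cannot visit this coset so often.

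For Theorem \ref{thm:B}, let $\psi$ be pseudo-Anosov on $Y'$ and consider the flat $\{\phi^k\psi^l\}$. As $k$ increases, the Thurston boundary sees a sudden transition from the lamination of $\psi$ to that of $\phi$. We show that the Martin kernels change slowly, as they do for walks with drift on $\Z^2$ \cite{NS}. The main step is an approximate log-convexity of the Green function in $k$. Its proof adapts the insertion argument that Kesten \cite{Kes2} used for ratio limits of self-avoiding walks. To find enough places for insertions we use a contraction property of subsurface projections, in the spirit of \cite{Beh} and of the deviation inequalities in \cite{MS,CDG}.

\subsubsection*{Outline}
\begin{itemize}
\item Section \ref{sec:background} recalls what we need about Martin boundaries, laminations, subsurface projections and Outer space.
\item Section \ref{sec:attracting} gives a general obstruction for a compact space to be a Martin boundary.
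\item Section \ref{sec:construction} constructs the mapping classes and automorphisms to which the obstruction applies.
\item Section \ref{sec:paths} shows that a path of linear length to $\phi^k\psi^l$ is often near the centralizer of $\phi$.
\item Section \ref{sec:ratio} deduces a ratio limit theorem for the Green function.
\item Section \ref{sec:conclusion} assembles the proofs of the three theorems.
\item Section \ref{sec:appendix} contains an elementary lemma on almost log-convex functions.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Martin boundaries}

References for this subsection are \cite{Anc,Gri,Woe}. Let $\Gamma$ be a countable nonamenable group. We treat two situations together.
\begin{enumerate}
\item[(i)] $Z=\Gamma$, the base point $o$ is the identity, $\mu$ is an admissible measure, and $G(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y)$. The sum is finite because $\Gamma$ is nonamenable.
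\item[(ii)] $Z$ is a connected Riemannian manifold, possibly incomplete, with base point $o$, on which $\Gamma$ acts properly discontinuously by isometries. Brownian motion is transient, and $G$ is the minimal Green function of the Laplacian.
\end{enumerate}
In both cases $G(gx,gy)=G(x,y)$ for $g\in\Gamma$. The \emph{Martin kernel} is $K(x,y)=G(x,y)/G(o,y)$.

The \emph{Martin compactification} $\overline Z=Z\sqcup\partial Z$ is a compact metrizable space in which $Z$ is open and dense. A sequence $y_j$ leaving every compact subset of $Z$ converges to a point $\xi\in\partial Z$ exactly when the functions $K(\cdot,y_j)$ converge pointwise. The limit function $K(\cdot,\xi)$ determines $\xi$. It is positive and equals $1$ at $o$. It is superharmonic in case (i) and harmonic in case (ii). The action of $\Gamma$ extends to an action on $\overline Z$ by homeomorphisms, and
\begin{equation}\label{eq:cocycle}
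K(gx,g\xi)=\frac{K(x,\xi)}{K(g^{-1}o,\xi)}.
\end{equation}

We will use the following standard estimate.

\begin{lemma}\label{lem:domination}
Let $N<\Gamma$ be torsion-free, and suppose $u=K(\cdot,\xi)$ is $N$-invariant and nonconstant. For each $z\in Z$ there are a constant $C$ and a compact set $D\subset Z$ such that
\[
\sum_{n\in N}G(x,nz)\le Cu(x)\qquad\text{for all }x\notin ND.
\]
\end{lemma}

\begin{proof}
Denote the sum by $v(x)$. It is the Green function, with pole $Nz$, of the quotient process on $N\backslash Z$. This process is irreducible and has the nonconstant positive superharmonic function $u$, so it is transient.

In case (i), $v(x)/v(z)$ is the probability of reaching $Nz$ from $Nx$. This is at most $u(x)/u(z)$ because $u$ is positive and superharmonic.

In case (ii), $N$ acts freely, so $N\backslash Z$ is a manifold. Choose $C$ so that $v\le Cu$ on the boundary of a small ball about the pole. The function $v$ is the increasing limit of the Dirichlet Green functions of an exhaustion of $N\backslash Z$. By the maximum principle, each of these is at most $Cu$ outside the ball.
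\end{proof}

\subsection{Measured laminations}

See \cite{FLP} for the facts below. Write $\|\zeta\|$ for the length of a measured lamination $\zeta$ in a fixed hyperbolic metric on $S$, and $[\zeta]$ for its projective class. The space $\PML(S)$ is compact, and $\Mod(S)$ acts minimally on it. The intersection number $i$ is continuous, homogeneous in each variable and invariant. By compactness, $i(\zeta,\zeta')\le C\|\zeta\|\|\zeta'\|$ for some $C$, and each mapping class changes lengths by a bounded factor.

Let $\phi$ be supported in a subsurface $Y$ and pseudo-Anosov there. Then there are measured laminations $\nu^\pm$ in $Y$ and a number $\lambda>1$ with $\phi\nu^\pm=\lambda^{\pm1}\nu^\pm$ and $i(\nu^+,\nu^-)>0$. The lamination $\nu^+$ fills $Y$ and is uniquely ergodic. So a measured lamination in the interior of $Y$ that has zero intersection with $\nu^+$ is a multiple of $\nu^+$.

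\subsection{Subsurface projections}

Let $W\subset S$ be an essential connected subsurface of positive complexity, with curve graph $\mathcal C(W)$. A complete marking $\mk$ of $S$ has a projection $\pi_W(\mk)$, which is a nonempty finite set of vertices of $\mathcal C(W)$, and $\pi_{gW}(g\mk)=g\pi_W(\mk)$. Write $d_W(\mk,\mk')$ for the diameter of $\pi_W(\mk)\cup\pi_W(\mk')$.

\begin{thm}[{\cite[Theorem 4.6 and Lemma 6.2]{MM}}]\label{thm:MM}
There is a constant $D_0$ depending only on $S$ such that, for any two complete markings $\mk,\mk'$, only finitely many $W$ satisfy $d_W(\mk,\mk')>D_0$.
\end{thm}

\subsection{Outer space and currents}

A point of the closure $\cvclo$ of unprojectivized Outer space is an action of $\free$ on an $\R$-tree $T$ with no global fixed point. It is recorded by its translation length function $g\mapsto\|g\|_T$, and the topology is that of pointwise convergence. The projectivization $\CVclo$ is compact and metrizable \cite{CM}. Automorphisms act on the right by $\|g\|_{T\Phi}=\|\Phi(g)\|_T$. We use the associated left action $\Phi\cdot T=T\Phi^{-1}$.

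Fix a basis of $\free$. A \emph{current} $\eta$ is determined by its weights $\eta(u)$ on reduced words $u$, and currents converge when all their weights do. For the counting current $\eta_g$, the weight $\eta_g(u)$ is the number of occurrences of $u^{\pm1}$ in the cyclic word $g$. Automorphisms act continuously on currents, with $\Phi\eta_g=\eta_{\Phi(g)}$.

\begin{thm}[\cite{KL}]\label{thm:KL}
There is a continuous nonnegative pairing $\langle T,\eta\rangle$ between $\cvclo$ and the space of currents, homogeneous in each variable, such that $\langle T,\eta_g\rangle=\|g\|_T$ and $\langle T\Phi,\eta\rangle=\langle T,\Phi\eta\rangle$.
\end{thm}

\section{Attracting points in a Martin boundary}\label{sec:attracting}

In this section $X$ is a compact metrizable $\Gamma$-space, and $Z$ is as in (i) or (ii). A \emph{word} in a finite set $\A\subset\Gamma$ always means a positive word, and $|w|$ is its number of letters.

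\begin{definition}
Let $B\subset X$ be open and let $p\in B$. A finite set $\A\subset\Gamma$ \emph{contracts $B$ to $p$} if the following holds for every sequence of words $w_j$ in $\A$ with $|w_j|\to\infty$. The elements $w_j$ leave every finite subset of $\Gamma$, and $w_jx_j\to p$ whenever the points $x_j$ lie in a compact subset of $B$.
\end{definition}

In this situation each $s\in\A$ fixes $p$, since $s^jp$ and $s^{j+1}p$ both converge to $p$.

\subsection{Trapped orbits}

We first pass from contraction in the boundary to convergence of an orbit in $Z$.

\begin{lemma}\label{lem:trap}
Let $\pi\colon\partial Z\to X$ be continuous and equivariant. Suppose $\A$ contracts $B$ to $p$, and let $V\subset B$ be compact. Then there are an open neighborhood $U$ of $\pi^{-1}(V)$ in $\overline Z$ and a finite set $E\subset\Gamma$ with the following property. If $y\in\Gamma\setminus\langle\A\rangle E$ and $yo\in U$, then every accumulation point of $wyo$ as $|w|\to\infty$ lies in $\pi^{-1}(p)$.
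\end{lemma}

\begin{proof}
Enlarge $V$ so that it contains a neighborhood of $p$. Choose a compact set $V'\subset B$ containing $V$ in its interior, and $m\ge1$ such that $wV'\subset V$ for all words of length $m$. Choose an open neighborhood $U$ of $\pi^{-1}(V)$ with $\overline U\cap\partial Z\subset\pi^{-1}(V')$. Set
\[
E=\{x\in\Gamma:\ xo\in U\text{ and }wxo\notin U\text{ for some word $w$ of length }m\}.
\]
If $E$ were infinite, then $Eo$ would accumulate at a point $\xi\in\overline U\cap\partial Z$ with $w\xi\notin U$ for some $w$ of length $m$. But $\pi(w\xi)\in wV'\subset V$, so $w\xi\in U$. Hence $E$ is finite.

Let $y$ be as in the statement. No element $wy$ lies in $E$, so by induction $wyo\in U$ whenever $m$ divides $|w|$. Suppose $|w_j|\to\infty$ and $w_jyo\to\xi$. Given $M$, write $w_j=u_jv_j$, where $M\le|u_j|<M+m$ and $m$ divides $|v_j|$. Along a subsequence, $u_j$ is a fixed word $u$ and $v_jyo$ converges to a point of $\overline U\cap\partial Z$. Thus $\xi\in\partial Z$ and $\pi(\xi)\in uV'$. Letting $M\to\infty$ gives $\pi(\xi)=p$.
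\end{proof}

\begin{lemma}\label{lem:start}
Let $U\subset\overline Z$ be an open set whose translates cover $\partial Z$. If $H<\Gamma$ has infinite index and $E\subset\Gamma$ is finite, then there is $y\in\Gamma\setminus HE$ with $yo\in U$.
\end{lemma}

\begin{proof}
Finitely many translates $g_1U,\dots,g_kU$ cover $\partial Z$. Their union contains $xo$ for all but finitely many $x\in\Gamma$. If there were no such $y$, then $\Gamma$ would be the union of a finite set and the sets $g_jHe$ with $e\in E$. Each $g_jHe$ is a coset of a conjugate of $H$. This contradicts Neumann's lemma \cite{Neu}, which says that a group is not a finite union of cosets of subgroups of infinite index.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:obstruction}
Suppose $a,b\in\Gamma$ freely generate a free subgroup $H$ of infinite index, and $\{a,b\}$ contracts $B\subset X$ to $p$. Suppose also that the translates of $B$ cover $X$, and that $p$ is not fixed by $\Gamma$. Then $\partial Z$ is not equivariantly homeomorphic to $X$.
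\end{prop}

\begin{proof}
Suppose it is, and identify $\partial Z$ with $X$. By compactness, there is a compact set $V\subset B$ whose translates cover $X$. Lemmas \ref{lem:trap} and \ref{lem:start} give a point $z=yo$ such that
\[
wz\to p\qquad\text{as }|w|\to\infty,
\]
where $w$ ranges over all words in $a,b$.

Let $u=K(\cdot,p)$. Since $H$ fixes $p$, equation \eqref{eq:cocycle} gives
\[
u(hx)=\chi(h)u(x)\quad\text{for }h\in H,\qquad\text{where }\chi(h)=1/u(h^{-1}o).
\]
So $\chi$ is a homomorphism to the positive reals, and $u$ is invariant under $N=[H,H]$. The function $u$ is not constant. Otherwise \eqref{eq:cocycle} would give $K(\cdot,gp)=1=K(\cdot,p)$, and hence $gp=p$, for every $g\in\Gamma$.

We now bound the Green function from below. For $s\in\{a,b\}$,
\[
\frac{G(o,swz)}{G(o,wz)}=K(s^{-1}o,wz)\longrightarrow\frac1{\chi(s)}\qquad\text{as }|w|\to\infty.
\]
Thus $\chi(sw)G(o,swz)\ge\frac23\chi(w)G(o,wz)$ for all sufficiently long $w$. By induction, there is $c>0$ such that all sufficiently long words satisfy
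\begin{equation}\label{eq:lower}
G(o,wz)\ge c\,(2/3)^{|w|}\chi(w)^{-1}.
\end{equation}

Let $\mathcal W_m$ be the set of words with $m$ letters $a$ and $m$ letters $b$. These are distinct elements of the coset $(ab)^mN$. The cosets $N(ab)^{-m}$ are distinct and the action on $Z$ is proper. So for large $m$ the point $(ab)^{-m}o$ lies outside the set $ND$ of Lemma \ref{lem:domination}, and
\[
\sum_{w\in\mathcal W_m}G(o,wz)\le\sum_{n\in N}G\big((ab)^{-m}o,nz\big)\le Cu\big((ab)^{-m}o\big)=C\chi(ab)^{-m}.
\]
Every $w\in\mathcal W_m$ has $\chi(w)=\chi(ab)^m$. Comparing with \eqref{eq:lower}, we get $c\binom{2m}{m}(4/9)^m\le C$ for all large $m$. This is false, since $\binom{2m}m\ge4^m/(2m+1)$.
\end{proof}

\section{Main construction}\label{sec:construction}

We now produce elements satisfying the hypotheses of Proposition \ref{prop:obstruction}, first in $\Mod(S)$ and then in $\Out(\free)$.

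\subsection{The mapping classes}\label{sec:mapping classes}

From now on $S$ has complexity at least $3$. Choose a curve $\alpha$ that cuts $S$ into two subsurfaces $Y$ and $Y'$, where $Y$ is a one-holed torus or a thrice-punctured disc. Then $Y'$ has positive complexity. Fix $\phi$ supported in $Y$ and pseudo-Anosov there, with laminations $\nu^\pm$ and stretch factor $\lambda$. Set
\[
B=\{[\zeta]\in\PML(S):\ i(\zeta,\nu^-)>0\}.
\]
For a single mapping class, dynamics of the following kind are classical \cite{Iva}. We need a version for semigroups.

\begin{lemma}\label{lem:contract}
Let $\Psi$ be a nonempty finite set of mapping classes supported in $Y'$. For all sufficiently large $r$, the set $\A=\{\phi^r\psi:\psi\in\Psi\}$ contracts $B$ to $[\nu^+]$. The analogous statement holds with the roles of $Y$ and $Y'$ exchanged.
\end{lemma}

\begin{proof}
The proof uses only that both sides have positive complexity. Choose $L\ge1$ with $\|\psi\zeta\|\le L\|\zeta\|$ for all $\psi\in\Psi$ and all $\zeta$. Take $r$ so that $\Lambda=\lambda^r>L$. A word $w$ of length $m$ equals $\phi^{rm}\psi_w$, where $\psi_w$ is a product of $m$ elements of $\Psi$. In particular $w\nu^+=\Lambda^m\nu^+$, so long words leave every finite set.

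Let $\mathcal D$ consist of $\alpha$ and finitely many curves in $Y'$ that fill $Y'$. Then
\[
i(w\zeta,\nu^\pm)=\Lambda^{\mp m}i(\zeta,\nu^\pm),\qquad
i(w\zeta,\delta)=i(\psi_w\zeta,\delta)\le CL^m\|\zeta\|\quad(\delta\in\mathcal D).
\]
Fix a nonempty compact set $V\subset B$. Let $V_\infty$ be the compact set of all limits of sequences $w_jx_j$ with $x_j\in V$ and $|w_j|\to\infty$. We must show that $V_\infty=\{[\nu^+]\}$.

The formula for $i(w\zeta,\nu^-)$ gives $c>0$ with $\|w\zeta\|\ge c\Lambda^m\|\zeta\|$ for all $[\zeta]\in V$. Hence every point of $V_\infty$ has zero intersection with $\nu^+$ and with each curve of $\mathcal D$. It follows that $V_\infty$ lies in the segment
\[
\Delta=\{[t'\nu^++t\alpha]:\ t,t'\ge0,\ t+t'>0\}.
\]

Next we show that $[\alpha]\notin V_\infty$. Put $h([\zeta])=i(\zeta,\nu^-)/\|\zeta\|$. There is $\kappa>0$ with $h(sx)\ge\kappa h(x)$ for all $s\in\A$ and all $x$. Each $s\in\A$ fixes $\alpha$, so $[\alpha]$ has an open neighborhood $O$ on which $\|s\zeta\|\le\Lambda\|\zeta\|$ for all $s\in\A$. Thus $h(sx)\ge h(x)$ for $x\in O$. As $h$ is positive on the compact set $\Delta\setminus O$, there is $h_0>0$ such that $O\cup\{h>h_0\}$ is a neighborhood of $\Delta$. This neighborhood contains $wV$ for all sufficiently long $w$. For such $w$,
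\[
h(swx)\ge\min\{h(wx),\kappa h_0\}\qquad(x\in V,\ s\in\A).
\]
By induction, $h$ has a positive lower bound on the union of all the sets $wV$. Since $h([\alpha])=0$, the claim follows.

Every point of $V_\infty$ therefore has the form $[\nu^++t\alpha]$, and $t$ attains a maximum $t_0$ on $V_\infty$. Removing the leftmost letter of $w_j$ and passing to a subsequence shows that each point of $V_\infty$ is the image of a point of $V_\infty$ under some $s\in\A$. But $s[\nu^++t\alpha]=[\nu^++(t/\Lambda)\alpha]$. So $t_0\le t_0/\Lambda$, and $t_0=0$.
\end{proof}

\begin{cor}\label{cor:mcg}
The action of $\Mod(S)$ on $\PML(S)$ satisfies the hypotheses of Proposition \ref{prop:obstruction}.
\end{cor}

\begin{proof}
Let $\psi_1,\psi_2$ be the Dehn twists about two curves in $Y'$ that intersect at least twice. They freely generate a free group \cite[Theorem 3.14]{FM}. Set $a=\phi^r\psi_1$ and $b=\phi^r\psi_2$, with $r$ given by Lemma \ref{lem:contract}. A relation between $a$ and $b$ has total exponent zero, as one sees by applying it to $\nu^+$. It is then also a relation between $\psi_1$ and $\psi_2$. So $a,b$ freely generate a free group, which has infinite index because it fixes $\alpha$. The remaining hypotheses follow from minimality.
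\end{proof}

\subsection{The automorphisms}

Let $n\ge4$ and write $\free=A*A'$, where $A=\langle x_1,x_2\rangle$ and $A'=\langle x_3,\dots,x_n\rangle$. Let $\theta$ be the identity on $A'$ and act on $A$ by
\[
x_1\mapsto x_1x_2,\qquad x_2\mapsto x_1.
\]
In this subsection $\lambda$ is the golden ratio. Give $x_1$ length $\lambda$ and all other basis elements length $1$, and write $\ell(f)$ for the resulting length of a reduced word. Then $\ell(\theta f)\le\lambda\ell(f)$ for $f\in A$, with equality for positive words.

The substitution $\theta|_A$ is primitive, so it has uniform frequencies \cite[Chapter 5]{Que}. This means that for each reduced word $u$ there is a number $\eta(u)$ such that $u^{\pm1}$ occurs $\eta(u)\ell(f)+o(\ell(f))$ times in $f$, uniformly over all subwords $f$ of the words $\theta^m(x_1)$ and $\theta^m(x_2)$. These numbers are the weights of the current
\[
\eta=\lim_{m\to\infty}\lambda^{-m-1}\eta_{\theta^m(x_1)}.
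\]

\begin{prop}\label{prop:out}
The action of $\Out(\free)$ on any nonempty closed invariant set $X\subset\CVclo$ satisfies the hypotheses of Proposition \ref{prop:obstruction}.
\end{prop}

\begin{proof}
Choose automorphisms $\psi_1,\psi_2$ of $A'$ whose classes freely generate a free subgroup of $\Out(A')$, and extend them by the identity on $A$. They multiply lengths by at most some $L\ge1$. Take $r$ with $\Lambda=\lambda^r>L$, and set $a=\theta^r\psi_1$ and $b=\theta^r\psi_2$. The subgroup $\langle a,b\rangle<\Out(\free)$ preserves the conjugacy class of $A'$, so it has infinite index. Restriction to $\Out(A')$ shows that it is free on $a,b$.

We claim that for each $g\in\free$ there is $c(g)\ge0$ such that, for words $w$ in $a,b$,
\begin{equation}\label{eq:currents}
\Lambda^{-|w|}\eta_{w(g)}\to c(g)\eta\qquad\text{as }|w|\to\infty.
\end{equation}
Suppose first that $g$ is conjugate to $f_1f_1'\cdots f_kf_k'$, with nontrivial $f_j\in A$ and $f_j'\in A'$. If $|w|=m$, then the syllables of the cyclic word $w(g)$ are $\theta^{rm}(f_j)$ and $w(f_j')$. The latter have total length $O(L^m)=o(\Lambda^m)$. The sequence $\Lambda^{-m}\ell(\theta^{rm}f_j)$ is nonincreasing, and we call its limit $c_j$. The reduced word $\theta^{rm}(f_j)$ is a concatenation of boundedly many subwords of $\theta^{rm}(x_1)^{\pm1}$ and $\theta^{rm}(x_2)^{\pm1}$. Uniform frequencies now give \eqref{eq:currents} with $c(g)=\sum c_j$. If $g$ is conjugate into $A$, the same argument applies to the cyclic word $\theta^{rm}(g)$. If $g$ is conjugate into $A'$, then \eqref{eq:currents} holds with $c(g)=0$.

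By Theorem \ref{thm:KL}, if $T_j\to T$ in $\cvclo$ and $|w_j|\to\infty$, then
\[
\Lambda^{-|w_j|}\|g\|_{T_jw_j}\to\langle T,\eta\rangle\,c(g)\qquad\text{for all }g.
\]
Taking every $T_j$ to be the Cayley tree shows that $c$ is the length function of a tree $T^+\in\cvclo$. Since $c(\theta^mx_1)=\lambda^{m+1}$, we have $\langle T^+,\eta\rangle=1$. Hence, for the left action, $\{a^{-1},b^{-1}\}$ contracts the open set $B_\eta=\{[T]:\langle T,\eta\rangle>0\}$ to $[T^+]$. This point is not fixed by $\Out(\free)$, because $c(x_1)>0=c(x_3)$.

Finally, we check that the translates of $B_\eta$ cover $\CVclo$. If not, some $T$ has $\langle T,\Phi\eta\rangle=0$ for all $\Phi$. Let $\tau$ send $x_2$ to $x_2x_1$ and fix the other basis elements. The word $\tau^k\theta^m(x_1)$ is obtained from the positive word $\theta^m(x_1)$ by inserting $x_1^k$ after every $x_2$. Counting subwords gives $\tau^k\eta/k\to\eta(x_2)\eta_{x_1}$, where $\eta(x_2)>0$. So $\Phi(x_1)$ is elliptic in $T$ for every $\Phi$. In particular, all $x_j$ and all products $x_jx_k$ are elliptic. Then the fixed subtrees of the $x_j$ meet pairwise and $\free$ fixes a point, a contradiction.

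It follows that $B_\eta\cap X$ is nonempty and its translates cover $X$. Since $X$ is closed and invariant, it contains $[T^+]$.
\end{proof}

\section{Paths along a flat}\label{sec:paths}

We return to $\Gamma=\Mod(S)$ and the notation of Section \ref{sec:mapping classes}. Fix a mapping class $\psi$ that is supported in $Y'$ and pseudo-Anosov there. For a finite set $\Sigma\subset\Gamma$, put
\[
\Omega(\Sigma)=\{x\in\Gamma:\ x^{-1}\phi x\in\Sigma\}.
\]
This set is invariant under left multiplication by $\phi^{\pm1}$. From each of its points $x$, a walk can reach $\phi^{\pm1}x$ in a bounded number of steps. We will show that a path to $\phi^k\psi^l$ of length $O(k)$ visits such a set a linear number of times. The first lemma provides a way to measure progress in the direction of $\phi$.

\begin{lemma}\label{lem:height}
There are a function $t\colon\Gamma\to\R$ and constants $\tau,D>0$ such that the following hold.
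\begin{enumerate}
\item For each $y\in\Gamma$, the difference $t(\phi^k\psi^ly)-k\tau$ is bounded independently of $k,l\in\Z$.
\item For each $s\in\Gamma$, the difference $t(xs)-t(x)$ is bounded independently of $x\in\Gamma$.
\item For each $s\in\Gamma$, the set $\Sigma_s=\{x^{-1}\phi x:\ |t(xs)-t(x)|>D\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $\mathcal C(Y)$ is the Farey graph, with vertex set $\mathbb Q\cup\{\infty\}\subset\partial\mathbb H^2$. The stabilizer $P$ of $Y$ acts on it through a homomorphism $P\to\PSL_2(\Z)$. The kernel commutes with $\phi$. Indeed, each element of $P$ is a product of classes supported in $Y$ and in $Y'$. The latter act trivially, and the former act through the quotient of the braid group $\Mod(Y,\partial Y)\cong B_3$ by its center.

The element $\phi$ acts on $\mathbb H^2$ with an axis $\gamma$ and translation length $\tau>0$. Identify $\gamma$ with $\R$ so that $\phi$ adds $\tau$. The endpoints of $\gamma$ are irrational, so orthogonal projection defines a map $\pr\colon\mathbb Q\cup\{\infty\}\to\R$.

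If two ideal points have projections to a geodesic that are more than $2$ apart, then the line joining them comes within distance $1$ of that geodesic. This has two consequences.
\begin{enumerate}
\item[(a)] The map $\pr$ is $L_0$-Lipschitz on the Farey graph for some $L_0$. This is because only finitely many $\langle\phi\rangle$-orbits of Farey edges come within distance $1$ of $\gamma$.
\item[(b)] Given distinct $v,v'\in\mathbb Q\cup\{\infty\}$, there are only finitely many $\PSL_2(\Z)$-translates of $\gamma$ on which their projections are more than $2$ apart. Indeed, the closed $1$-neighborhood of $\gamma$ has compact image in the modular surface, while both ends of the line $vv'$ exit the cusp. So any such translate passes within distance $1$ of a fixed compact segment of $vv'$, and the family of translates is locally finite.
\end{enumerate}

Fix a complete marking $\mk$. For each $x\in\Gamma$, choose $v_x\in\pi_Y(x\mk)$ and set $t(x)=\pr(v_x)$. Statement 1 holds because $\pi_Y(\phi^k\psi^ly\mk)=\phi^k\pi_Y(y\mk)$. By (a),
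\[
|t(xs)-t(x)|\le L_0\,d_Y(x\mk,xs\mk)=L_0\,d_{x^{-1}Y}(\mk,s\mk),
\]
so statement 2 follows from Theorem \ref{thm:MM}.

Set $D=\max\{2,L_0D_0\}$. Fix $s$ and suppose $|t(xs)-t(x)|>D$. By Theorem \ref{thm:MM} there are finitely many possibilities for $x^{-1}Y$. So $x=hx_0$, where $h\in P$ and $x_0$ belongs to a finite set. The points
\[
h^{-1}v_x\in\pi_Y(x_0\mk),\qquad h^{-1}v_{xs}\in\pi_Y(x_0s\mk)
\]
also belong to a finite set, and their projections to $h^{-1}\gamma$ are more than $2$ apart. By (b), there are finitely many possibilities for $h^{-1}\gamma$. The stabilizer of $\gamma$ in $\PSL_2(\Z)$ contains the image of $\langle\phi\rangle$ with finite index, so a finite index subgroup of its preimage in $P$ commutes with $\phi$. Hence there are finitely many possibilities for $h^{-1}\phi h$, and therefore for $x^{-1}\phi x$.
\end{proof}

Let $\mu$ be a finitely supported admissible measure on $\Gamma$. A \emph{path} of length $n$ is a sequence $x_0,\dots,x_n$ in $\Gamma$ whose \emph{weight} $\prod_j\mu(x_{j-1}^{-1}x_j)$ is positive.

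\begin{prop}\label{prop:visits}
Given $g,y\in\Gamma$ and $C>0$, there are a finite set $\Sigma$ and $c>0$ such that the following holds for all sufficiently large $k$ and all $l$. Every path from $g$ to $\phi^k\psi^ly$ of length at most $Ck$ has at least $ck$ terms in $\Omega(\Sigma)$.
\end{prop}

\begin{proof}
Choose an integer $R$ with $CD/R\le\tau/2$. Let $I$ be the finite set of products of at most $R$ elements of the support of $\mu$, and set $\Sigma=\bigcup_{s\in I}\Sigma_s$. Let $D'>0$ bound $|t(xs)-t(x)|$ for all $s\in I$ and $x\in\Gamma$.

Cut the path into at most $Ck/R+1$ pieces of length at most $R$. Each piece changes $t$ by at most $D'$. A piece that starts outside $\Omega(\Sigma)$ changes $t$ by at most $D$. If $v$ pieces start in $\Omega(\Sigma)$, then
\[
k\tau-O(1)\le D(Ck/R+1)+D'v\le k\tau/2+D+D'v.
\]
So $v\ge k\tau/(4D')$ for large $k$.
\end{proof}

\section{Ratio limits for the Green function}\label{sec:ratio}

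In this section $\mu$ is again finitely supported and admissible. Replacing $\mu$ by $(\mu+\delta_1)/2$ doubles the Green function and leaves the Martin kernel unchanged, so we assume $\mu(1)>0$. The composition of the Markov operator on $\ell^2(\Gamma)$ with its adjoint is then the Markov operator of a symmetric admissible measure. Since $\Gamma$ is nonamenable, it has norm less than $1$ \cite{Kes1}. Thus there is $\rho<1$ with
\begin{equation}\label{eq:rho}
\mu^{*n}(x)\le\rho^n\qquad\text{for all $n$ and $x$}.
\end{equation}
The ratio $G(1,x)/G(1,1)$ is the probability that the walk visits $x$. It follows that
\[
d(x)=-\log\frac{G(1,x)}{G(1,1)}
\]
is finite and nonnegative, and that $d(xx')\le d(x)+d(x')$.

Fix $g,y\in\Gamma$ and put
\[
f(k,l)=G(g,\phi^k\psi^ly).
\]
By subadditivity, $\log f(k,l)+d(\phi^k\psi^l)$ is bounded. Our main estimate is the following.

\begin{prop}\label{prop:convex}
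For each $A>0$ there is $C$ such that
\[
f(k,l)^2\le\Big(1+\frac Ck\Big)f(k-1,l)\,f(k+1,l)
\]
whenever $k\ge C$ and $0\le l\le Ak$.
\end{prop}

\begin{proof}
Throughout, $k$ is large, $0\le l\le Ak$, and all constants are independent of $k$ and $l$.

\medskip
\emph{Step 1: Discarding long paths.} The number $f(k,l)$ is the total weight of all paths from $g$ to $\phi^k\psi^ly$. Subadditivity gives $f(k,l)\ge e^{-C_1k}$ for some $C_1$. By \eqref{eq:rho}, we can choose $C_2$ so that the paths of length greater than $C_2k$ have total weight at most $e^{-k}f(k,l)$. By Proposition \ref{prop:visits}, there are a set $\Omega=\Omega(\Sigma)$ and $c>0$ such that every other path has at least $ck$ terms in $\Omega$.

\medskip
\emph{Step 2: Cutting paths into blocks.} Since $\mu$ is admissible and $\mu(1)>0$, there are $q\ge1$ and $\epsilon>0$ with $\mu^{*q}(s^{\pm1})\ge\epsilon$ for all $s\in\Sigma$. Put $q(x)=q$ for $x\in\Omega$ and $q(x)=1$ otherwise. Define kernels on $\Gamma$ by
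\[
Q(x,z)=\mu^{*q(x)}(x^{-1}z),\qquad W(x,z)=\sum_{0\le n<q(x)}\mu^{*n}(x^{-1}z).
\]
Cut a path into successive blocks, where a block starting at $x$ has $q(x)$ steps, until fewer steps remain than the next block would require. This gives $G=\sum_{n\ge0}Q^nW$. In other words, $f(k,l)$ is the sum, over all finite sequences $z_0=g,z_1,\dots,z_n$, of
\begin{equation}\label{eq:blocks}
Q(z_0,z_1)\cdots Q(z_{n-1},z_n)\,W(z_n,\phi^k\psi^ly).
\end{equation}
Assign each term of a path to the last cut point $z_h$ at or before it. A cut point outside $\Omega$ receives only itself, and a cut point in $\Omega$ receives at most $q$ terms. Put $c_1=c/q$. By Step 1, the sequences $(z_h)$ with fewer than $c_1k$ terms in $\Omega$ contribute at most $e^{-k}f(k,l)$.

\medskip
\emph{Step 3: Isolating the moves by $\phi^{\pm1}$.} Let $J_\pm(x,z)$ equal $1$ if $x\in\Omega$ and $z=\phi^{\pm1}x$, and $0$ otherwise. For $x\in\Omega$ we have $Q(x,\phi^{\pm1}x)\ge\epsilon$. So
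\[
Q=Q_0+\epsilon J_++\epsilon J_-\qquad\text{with }Q_0\ge0.
\]
All these kernels, and $W$, are unchanged when both arguments are multiplied on the left by $\phi$.

Expand \eqref{eq:blocks} accordingly, so that each step receives a label $0$, $+1$ or $-1$. Given a labelled sequence, let $e_h$ be the sum of its first $h$ labels, and replace $z_h$ by $\phi^{-e_h}z_h$. The steps labelled $0$ keep their $Q_0$-weight, and the other steps become stationary. Delete the steps labelled $\pm1$, and call the resulting sequence $\sigma$ the \emph{skeleton}. Write $Q_0(\sigma)$ for the product of $Q_0$ over its steps, $z_\sigma$ for its last term, and $v=v(\sigma)$ for the number of its terms in $\Omega$.

A labelled sequence is uniquely recovered from its skeleton by inserting a string of signs, possibly empty, at each of these $v$ terms. Any choice of strings is allowed. For $v\ge1$, the labelled sequences with skeleton $\sigma$, with $i$ plus signs and with $j$ minus signs therefore contribute
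\begin{equation}\label{eq:terms}
T_k(\sigma,i,j)=Q_0(\sigma)\,\epsilon^{i+j}\,\frac{(v-1+i+j)!}{(v-1)!\,i!\,j!}\,W\big(z_\sigma,\phi^{k-i+j}\psi^ly\big)
\end{equation}
to $f(k,l)$. Each of them has exactly $m=v+i+j$ terms in $\Omega$. Skeletons with $v=0$ allow no insertions and have $m=0$. By Step 2, the triples $(\sigma,i,j)$ with $m<c_1k$ contribute at most $e^{-k}f(k,l)$.

\medskip
\emph{Step 4: Most of the weight has many plus signs.} Inserting one sign of each kind does not change the last factor of \eqref{eq:terms}. Hence
\[
T_k(\sigma,i+1,j+1)=\epsilon^2\frac{m(m+1)}{(i+1)(j+1)}\,T_k(\sigma,i,j)\ge\frac{\epsilon^2m}{i+1}\,T_k(\sigma,i,j).
\]
Put $s=\lfloor\epsilon^2c_1k/4\rfloor$. The factor $\epsilon^2m/(i+1)$ is at least $2$ whenever $m\ge c_1k$ and $i<2s$. So for $m\ge c_1k$ and $i<s$,
\[
T_k(\sigma,i+s,j+s)\ge2^sT_k(\sigma,i,j).
\]
The map $(\sigma,i,j)\mapsto(\sigma,i+s,j+s)$ is injective, so these triples contribute at most $2^{-s}f(k,l)$. We conclude that
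\begin{equation}\label{eq:good}
\sum_{\sigma,j}\ \sum_{i\ge s}T_k(\sigma,i,j)\ge(1-e^{-k}-2^{-s})f(k,l).
\end{equation}

\medskip
\emph{Step 5: Adding or removing one plus sign.} Changing $k$ and $i$ by the same amount also preserves the last factor of \eqref{eq:terms}. For $i\ge s\ge1$ we get
\[
T_k(\sigma,i,j)^2=\frac{(m-1)(i+1)}{m\,i}\,T_{k-1}(\sigma,i-1,j)\,T_{k+1}(\sigma,i+1,j),
\]
and the fraction is at most $1+1/s$. Take square roots, sum over the triples in \eqref{eq:good}, and apply the Cauchy--Schwarz inequality. This gives
\[
(1-e^{-k}-2^{-s})^2f(k,l)^2\le\Big(1+\frac1s\Big)f(k-1,l)f(k+1,l).
\]
The proposition follows, since $s$ grows linearly with $k$.
\end{proof}

\begin{cor}\label{cor:fixed}
Suppose $l_n\to\infty$ and $k_n/l_n$ stays in a compact subset of $(0,\infty)$. For every $y\in\Gamma$, each accumulation point of $\phi^{k_n}\psi^{l_n}y$ in the Martin boundary is fixed by $\phi$.
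\end{cor}

\begin{proof}
Put $y_n=\phi^{k_n}\psi^{l_n}y$. After passing to a subsequence, we may assume that $y_n\to\xi$ and that $k_n/l_n$ converges. Apply Lemma \ref{lem:convergence} to the subadditive function $(k,l)\mapsto d(\phi^k\psi^l)$, which does not depend on $g$. By Proposition \ref{prop:convex}, the ratio $G(g,\phi y_n)/G(g,y_n)$ converges to a positive limit that is the same for all $g\in\Gamma$. Dividing by the ratio for $g=1$ gives $K(g,\phi\xi)=K(g,\xi)$ for all $g$. Hence $\phi\xi=\xi$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The following statement contains Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

\begin{main}
Let $S$ have complexity at least $3$, and let $n\ge4$.
\begin{enumerate}
\item The space $\PML(S)$ is not equivariantly homeomorphic to the Martin boundary of any admissible measure on $\Mod(S)$, or of any invariant Riemannian metric on Teichm\"uller space.
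\item No closed invariant subset of $\CVclo$ is equivariantly homeomorphic to the Martin boundary of an admissible measure on $\Out(\free)$.
\item The Martin boundary of a finitely supported admissible measure on $\Mod(S)$ has no continuous equivariant map to $\PML(S)$.
\end{enumerate}
\end{main}

\begin{proof}
The first two statements follow from Proposition \ref{prop:obstruction}, combined with Corollary \ref{cor:mcg} and Proposition \ref{prop:out} respectively.

For the third, let $Z=\Gamma=\Mod(S)$ and suppose $\pi\colon\partial Z\to\PML(S)$ is continuous and equivariant. Let $p=[\nu^+]$ and $B$ be as in Section \ref{sec:mapping classes}, and let $p'$ and $B'$ be the corresponding objects for $\psi$. By Lemma \ref{lem:contract}, there is $r\ge2$ such that each of $\{\phi^r\}$ and $\{\phi^r\psi\}$ contracts $B$ to $p$, and $\{\psi^r\phi\}$ contracts $B'$ to $p'$. In particular, $p$ is an isolated point of the fixed set of $\phi$.

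The open set $B\cap B'$ contains the class of the sum of the two attracting laminations. So it contains a compact set $V$ with nonempty interior, and the translates of $V$ cover $\PML(S)$ by minimality. Apply Lemma \ref{lem:trap} with this $V$ to $\{\phi^r\psi\}$ and to $\{\psi^r\phi\}$, obtaining $U,E$ and $U',E'$. Then apply Lemma \ref{lem:start} to $U\cap U'$, $E\cup E'$ and $H=\langle\phi,\psi\rangle$. We get $y\in\Gamma$ such that, as $m\to\infty$, the sequence $(\phi^r\psi)^my$ accumulates only in $\pi^{-1}(p)$ and the sequence $(\psi^r\phi)^my$ accumulates only in $\pi^{-1}(p')$.

Consider the rows
\[
R_m=\{\phi^k\psi^{rm}y:\ m\le k\le r^2m\}.
\]
The first point of $R_m$ is $(\psi^r\phi)^my$ and the last is $(\phi^r\psi)^{rm}y$. Fix a metric on $\overline Z$. The rows leave every finite set, so a subsequence converges in the Hausdorff metric to a compact set $R\subset\partial Z$. By Corollary \ref{cor:fixed}, $\phi$ fixes every point of $R$. Consecutive points of a row differ by $\phi$, which acts continuously on $\overline Z$. Hence the largest distance between consecutive points tends to zero along the subsequence, and $R$ is connected.

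Thus $\pi(R)$ is a connected subset of the fixed set of $\phi$. It contains both $p$ and $p'$, which are distinct. This is impossible because $p$ is isolated in that set.
\end{proof}

\section{Appendix}\label{sec:appendix}

\subsection{Convergence of ratios}

\begin{lemma}\label{lem:convergence}
Let $D\colon\Z^2\to[0,\infty)$ be subadditive. There is a function $\beta\colon(0,\infty)\to\R$, depending only on $D$, with the following property. Suppose $f\colon\Z^2\to(0,\infty)$ satisfies the conclusion of Proposition \ref{prop:convex}, and $\log f+D$ is bounded. If $l_n\to\infty$ and $k_n/l_n\to x\in(0,\infty)$, then
\[
\frac{f(k_n+1,l_n)}{f(k_n,l_n)}\to e^{-\beta(x)}.
\]
\end{lemma}

\begin{proof}
Subadditivity implies that $D$ is Lipschitz and that $D_\infty(v)=\lim_m D(mv)/m$ exists for each $v\in\Z^2$. The function $D_\infty$ is subadditive, Lipschitz and positively homogeneous, so it extends to a convex function on $\R^2$. Approximating by rational directions and using the Lipschitz property gives $D(v)=D_\infty(v)+o(|v|)$. Let $F(x)=D_\infty(x,1)$. Its one-sided derivatives satisfy $F'_-\le F'_+$, and we set $\beta=F'_+$.

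Put $\delta_n(k)=\log f(k+1,l_n)-\log f(k,l_n)$. Apply the hypothesis with $A=4/x$. For large $n$ and all $k\ge k_n/2$ it gives
\[
\delta_n(k)-\delta_n(k-1)\ge-2C/k_n.
\]
Fix $0<\epsilon<1/2$ and let $m=\lfloor\epsilon k_n\rfloor$. Then $\delta_n(k)\le\delta_n(k_n)+2C\epsilon$ for $k_n-m\le k<k_n$, and $\delta_n(k)\ge\delta_n(k_n)-2C\epsilon$ for $k_n\le k<k_n+m$. Averaging over these two ranges yields
\[
\frac1m\log\frac{f(k_n,l_n)}{f(k_n-m,l_n)}-2C\epsilon\ \le\ \delta_n(k_n)\ \le\ \frac1m\log\frac{f(k_n+m,l_n)}{f(k_n,l_n)}+2C\epsilon.
\]
As $n\to\infty$, the two averages converge to
\[
-\frac{F(x)-F(x-\epsilon x)}{\epsilon x}\qquad\text{and}\qquad-\frac{F(x+\epsilon x)-F(x)}{\epsilon x}.
\]
Letting $\epsilon\to0$, we obtain
\[
-F'_-(x)\le\liminf_n\delta_n(k_n)\le\limsup_n\delta_n(k_n)\le-F'_+(x).
\]
Since $F'_-(x)\le F'_+(x)$, all four quantities are equal.
\end{proof}

\end{document}
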